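\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\fake}{\digamma}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\lllog}{\log\log\log}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Littlewood's theorem for fake mu's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fake $\mu$ is a multiplicative function $\fake(n)$ whose value at $p^j$ lies in $\{-1,0,1\}$ and does not depend on the prime $p$.
When the zeros of the zeta function govern the error term in its summatory function, the normalized error is expected to be unbounded, but Ingham's argument for this requires the linear independence of the zeros.
We prove unboundedness with no such hypothesis for infinitely many fake $\mu$'s.
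For example, the error in counting the integers in which no prime has exponent $3\bmod 4$ is $\Omega_\pm(x^{1/6}\lllog x)$, unconditionally.
On the Riemann hypothesis alone, the error is $\Omega(x^{1/6}\lllog x)$ for every fake $\mu$ whose values at $p,\ldots,p^6$ are $1,1,0,1,1,1$.
On the same hypothesis, if $\fake(p)=-1$ and $q\geq3$, then the sum of $\fake(n)$ over the $n\leq x$ with $\floor{x/n}$ in a given class modulo $q$ is $\Omega_\pm(\sqrt{x}\lllog x)$, however large its bias.
For the M\"obius function the excluded case $q=2$ is the classical problem for the Mertens function, which remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $M(x)$ and $L(x)$ denote the sums of the M\"obius function $\mu(n)$ and the Liouville function $\lambda(n)$ over $n\leq x$.
Ingham \cite{Ingham} showed in 1942 that $M(x)/\sqrt{x}$ and $L(x)/\sqrt{x}$ are unbounded in both directions, provided that the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over the rationals (LI).
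Far less is known without LI.
Haselgrove \cite{Haselgrove} proved that $L(x)$ has infinitely many sign changes, and Odlyzko and te Riele \cite{OTR} disproved the Mertens conjecture, in both cases by computing with finitely many zeros.
Hurst \cite{Hurst} has carried such computations far enough to show that $M(x)/\sqrt{x}$ passes beyond $\pm1.82$, but it is not known that $\abs{M(x)}$ ever exceeds $2\sqrt{x}$; see \cite{Pintz}.

For the primes the corresponding problem was solved in 1914, when Littlewood \cite{Littlewood} proved that
\[
\psi(x)-x=\Omega_\pm(\sqrt{x}\lllog x).
\]
The explicit formulas account for the difference.
A zero $\rho$ enters the formula for $\psi(x)$ with coefficient $-1/\rho$.
In the upper half plane these coefficients have nearly the same argument, so Dirichlet's approximation theorem suffices to align the terms.
For $M(x)$ the coefficient is $1/\rho\zeta'(\rho)$, whose argument is erratic.
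One then turns to Kronecker's theorem, and this is where LI is needed.

Martin, Mossinghoff, and Trudgian \cite{MMT} placed $\mu(n)$ and $\lambda(n)$ in the family of \textit{fake $\mu$'s}.
These are the multiplicative functions with
\[
\fake(p^j)=\epsilon_j\in\{-1,0,1\}
\]
for every prime $p$ and each $j\geq1$.
We write $F(x)=\sum_{n\leq x}\fake(n)$ and $T(s)=\sum_{n\geq1}\fake(n)n^{-s}$, with $s=\sigma+it$.
When $\epsilon_1=-1$, a pole of $T(s)$ at $s=1/2$ contributes a constant to $F(x)/\sqrt{x}$, called its \textit{apparent bias}.
The most negative bias, $-10.29\ldots$, belongs to the function $\fake_{\min}(n)$ having $\epsilon_1=-1$ and $\epsilon_j=1$ for $j\geq2$, and \cite{MMT} closes by asking whether $F_{\min}(x)$ changes sign infinitely often.

Martin and Yip \cite{MY} then proved that the error term for every nontrivial fake $\mu$ is $\Omega_\pm(x^{1/2r})$, where $\zeta(rs)$ is the first factor to appear in the denominator of $T(s)$.
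Larger oscillations are known when this factor is repeated \cite{MY}, and in cases such as the powerful numbers, where the error is as large as a higher power of $x$ \cite{BRS}.
When $x^{1/2r}$ is the expected typical size of the error, we know of no fake $\mu$ for which more than a finite constant has been obtained.
For instance, Mossinghoff, Oliveira e Silva, and Trudgian \cite{MOT} reached the constant $3$ for the $r$-free integers with $r\leq5$, using several core-years of lattice reduction.
This suggests the following questions.
\begin{itemize}
\item Can Ingham's conclusion be proved without LI for a fake $\mu$ of this kind, despite the factor $1/\zeta'(\rho)$ in its explicit formula?
\item If so, does this happen for a positive proportion of the family?
\item Can one overcome a large apparent bias in sums of $\mu(n)$, $\lambda(n)$, or $\fake_{\min}(n)$ without computing any zeros?
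\end{itemize}

We answer the first question in the affirmative, and the second as well on the Riemann hypothesis (RH).
We answer the third, on RH, for sums with periodic weights.

For integers $k>r\geq2$, a \textit{$(k,r)$-integer} is the product of a $k$th power and an $r$-free integer \cite{SH,SS}.
The indicator function of these integers is the fake $\mu$ with Dirichlet series
\[
T_{k,r}(s)=\frac{\zeta(s)\zeta(ks)}{\zeta(rs)}.
\]
The number of them up to $x$ may be written as
\[
\frac{\zeta(k)}{\zeta(r)}\,x+\frac{\zeta(1/k)}{\zeta(r/k)}\,x^{1/k}+E_{k,r}(x).
\]
On RH the function $T_{k,r}(s)/s$ is square integrable on vertical lines just to the right of $\sigma=1/2r$, so $1/2r$ is the correct exponent for $E_{k,r}(x)$ in mean square.
We call the pair $(k,r)$ \textit{resonant} if $k/(k-r+1)$ is an even integer.
This forces $r\geq3$ and $k\leq2r-2$.
The pair $(2r-2,r)$ is resonant for every $r\geq3$, and so is $(r+1,r)$ when $r\equiv3\bmod4$.
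We prove the following unconditional result in Section~\ref{seckr}.

\begin{thm}\label{thmkr}
If $(k,r)$ is resonant, then
\[
\liminf_{x\to\infty}\frac{E_{k,r}(x)}{x^{1/2r}\lllog x}<0
\quad\textrm{and}\quad
\limsup_{x\to\infty}\frac{E_{k,r}(x)}{x^{1/2r}\lllog x}>0.
\]
\end{thm}

The first case is $(k,r)=(4,3)$, which counts the integers in which no prime has exponent $3\bmod4$.
In Section~\ref{secTails} we show that the large oscillations depend on only finitely many of the $\epsilon_j$.

\begin{thm}\label{thmTails}
Assume RH, and let $(k,r)$ be resonant.
Suppose $\fake(n)$ is a fake $\mu$ with $\epsilon_j=0$ for $r\leq j<k$ and $\epsilon_j=1$ for all other $j\leq2r$, the values with $j>2r$ being arbitrary.
Let $c_1x$ and $c_2x^{1/k}$ be the residues of $T(s)x^s/s$ at $s=1$ and $s=1/k$.
Then
\[
\limsup_{x\to\infty}\frac{\abs{F(x)-c_1x-c_2x^{1/k}}}{x^{1/2r}\lllog x}>0.
\]
\end{thm}

This covers every fake $\mu$ that begins $1,1,0,1,1,1$.
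It also covers the $(k,r)$-free integers of Hardy and Subbarao \cite{HS} for resonant pairs, and so the semi-$r$-free integers, in which no prime has exponent $r$, for all $r\equiv3\bmod4$.

In Section~\ref{secPeriodic} we turn to the functions with $\epsilon_1=-1$.

\begin{thm}\label{thmPeriodic}
Assume RH, and suppose $\fake(n)$ is any fake $\mu$ with $\epsilon_1=-1$.
Let $c\colon\mathbb{Z}\to\mathbb{R}$ be a periodic function that is not even, and let $c_0$ be real.
Then
\[
c_0F(x)+\sum_{m\leq x}c(m)F(x/m)=\Omega_\pm(\sqrt{x}\lllog x).
\]
In particular, the following statements hold.
\begin{enumerate}[(i)]
\item\label{itemFloor} For every $q\geq3$ and every integer $a$,
\[
\sum_{\substack{n\leq x\\ \floor{x/n}\equiv a\bmod q}}\fake(n)=\Omega_\pm(\sqrt{x}\lllog x).
\]
\item\label{itemFarey} Let $N(\alpha,x)$ be the number of Farey fractions of order $x$ in $(0,\alpha]$.
For every rational $\alpha\in(0,1)$ other than $1/2$,
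\[
N(\alpha,x)-\alpha N(1,x)=\Omega_\pm(\sqrt{x}\lllog x).
\]
\end{enumerate}
\end{thm}

For example, the terms of $F_{\min}(x)$ with $\floor{x/n}\equiv1\bmod3$ form a sum with apparent bias $-4.9\ldots$, and on RH this sum changes sign infinitely often.
For $\mu(n)$, the two sums in part~(\ref{itemFloor}) with $q=2$ equal $-1$ and $M(x)+1$ when $x\geq2$, so the restriction $q\geq3$ omits exactly Ingham's problem.
We do not solve that problem.
Our results do not decide whether $M(x)/\sqrt{x}$ or $L(x)/\sqrt{x}$ is unbounded, nor whether $F_{\min}(x)$ itself has infinitely many sign changes.

We remark that the plan of the proofs is Littlewood's: we find a point $x_0$ where the sum over the zeros diverges logarithmically, and use Dirichlet's theorem to reproduce this behavior at large $x$.
The use of finite values of such a sum to obtain oscillations appears in work of Jurkat \cite{Jurkat} and of Anderson and Stark \cite{AS}.
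Kaczorowski and Wiertelak \cite{KW07,KW10} developed a general form of Littlewood's method, and gained a factor $\lllog x$ for a remainder attached to $\zeta(s-1)/\zeta(s)$.
Their work is the closest precedent for Theorem~\ref{thmPeriodic}, where the gamma factors in the functional equation also cancel.
They do not cancel in Theorems~\ref{thmkr} and~\ref{thmTails}.
There the divergence comes from Gauss sums, through series such as $\sum\sin(2\pi\alpha m^2)/m$, of the type studied by Hardy and Littlewood \cite{HL}.
The criterion in Section~\ref{secCriterion}, on which all three proofs rest, requires neither the simplicity of the zeros nor any lower bound on $\abs{\zeta'(\rho)}$.

\section{A criterion for unbounded oscillations}\label{secCriterion}

Let $D(s)=\sum a_nn^{-s}$ have real coefficients and converge absolutely for $\sigma>1$.
Let $0<\sigma_0<\theta<1$, and suppose $D(s)$ continues meromorphically to $\sigma\geq\sigma_0$ with the following properties.
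\begin{enumerate}[(a)]
\item\label{hypa} Apart from finitely many simple real poles $\beta\in(\theta,1]$, every pole lies on the line $\sigma=\theta$.
Counted with multiplicity, $O(Z\log Z)$ of them have $\abs{t}\leq Z$.
A pole at $s=\theta$ is at most simple.
\item\label{hypb} For some $B>0$, we have $D(s)\ll(1+\abs{t})^B$ on the line $\sigma=\sigma_0$.
The same bound holds on the segment from $\sigma_0+iZ$ to $2+iZ$, for some $Z$ in each interval $[n,n+1]$ with $n$ large.
\end{enumerate}
Let $c_\beta x^\beta$ be the residue of $D(s)x^s/s$ at $s=\beta$.
For $x>0$ and $Y\geq2$, define
\begin{gather}
E(x)=\sum_{n\leq x}a_n-\sum_\beta c_\beta x^\beta,\notag\\
J(x,Y)=\frac{1}{2\pi i}\int_{(\sigma_0)}D(s)x^{s-\theta}e^{(s-\theta)^2/Y^2}\,\frac{ds}{s}.\label{eqnJ}
\end{gather}

\begin{prop}\label{propCriterion}
Suppose that $J(x_0,Y)/\log Y$ tends to a negative limit as $Y\to\infty$, for some $x_0>0$.
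Then $E(x)=\Omega_+(x^\theta\lllog x)$.
If the limit is positive, then $E(x)=\Omega_-(x^\theta\lllog x)$.
\end{prop}

In our applications, (\ref{hypa}) and (\ref{hypb}) follow from RH and these standard facts \cite[Thms.~9.4, 9.7, and 14.2]{Titchmarsh}.
There are $O(Z\log Z)$ zeros up to height $Z$.
Each interval $[n,n+1]$ with $n$ large contains a height $t$ at which $1/\zeta(s)\ll t^{O(1)}$ for $\sigma\geq-1$.
On RH we have $\zeta(s)^{\pm1}\ll\abs{t}^{o(1)}$ as $\abs{t}\to\infty$, uniformly in any half plane $\sigma\geq1/2+\eta$, and hence
\begin{equation}\label{eqnLeft}
1/\zeta(s)\ll\abs{t}^{\sigma-1/2+o(1)}\qquad(-1\leq\sigma\leq1/2-\eta).
\end{equation}

Since we have no bound on the residues of $D(s)$, we need a recurrence estimate for exponential polynomials that does not mention their coefficients.

\begin{lem}\label{lemRecur}
Let $\lambda_1,\ldots,\lambda_N$ be real numbers, not necessarily distinct, and let $P(v)$ be annihilated by $\prod_j(d/dv-i\lambda_j)$.
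Suppose $\alpha$ and $U$ are positive, $\alpha U\leq1$, and $\abs{e^{i\lambda_jU}-1}\leq\eta$ for each $j$.
Then, with an absolute implied constant,
\[
\abs{P(U)-P(0)}\ll N^{3/2}\bigl(\eta+\sqrt{\alpha U}\bigr)\,\alpha\int_0^\infty\abs{P(v)}e^{-\alpha v}\,dv.
\]
\end{lem}

\begin{proof}
Give the $N$-dimensional space of such functions the Hilbert norm defined by
$\norm{P}^2=2\alpha\int_0^\infty\abs{P(v)}^2e^{-2\alpha v}\,dv$,
and let $P_1,\ldots,P_N$ be an orthonormal basis.
Integration by parts gives
\[
\abs{P_j(0)}^2=1-\alpha^{-1}\Re\langle P_j',P_j\rangle.
\]
The trace of $d/dv$ is purely imaginary, so $\sum_j\abs{P_j(0)}^2=N$.
Thus $\abs{P(0)}\leq\sqrt{N}\norm{P}$ for every $P$ in the space.

For $v\geq0$, the operator $S_v$ of translation by $v$ has norm at most $e^{\alpha v}$, so $\abs{P(v)}\leq\sqrt{N}e^{\alpha v}\norm{P}$.
Inserting this in the definition of the norm produces
\[
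\norm{P}\leq2\sqrt{N}\,\alpha\int_0^\infty\abs{P(v)}e^{-\alpha v}\,dv.
\]
The eigenvalues of $S_U$ are the numbers $e^{i\lambda_jU}$, so
\begin{align*}
\norm{S_U-I}^2&\leq\sum_j\norm{S_UP_j-P_j}^2\leq Ne^{2\alpha U}+N-2\Re\tr S_U\\
&\leq N(e^{2\alpha U}-1)+N\eta^2.
\end{align*}
The lemma now follows from $\abs{P(U)-P(0)}\leq\sqrt{N}\norm{S_U-I}\norm{P}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propCriterion}]
The second statement follows from the first on replacing $D(s)$ by $-D(s)$.
Suppose then that $J(x_0,Y)\sim-c\log Y$ with $c>0$.
Set
\[
g(u)=e^{-\theta u}E(e^u),\qquad\Phi(w)=\frac{D(\theta+w)}{\theta+w},
\]
and assume that the conclusion fails, so that $g^+(u)=o(\log\log u)$ as $u\to\infty$.

For $\Re w>1$ we have
\[
\int_0^\infty g(u)e^{-wu}\,du=\Phi(w)-\sum_\beta\frac{c_\beta}{w+\theta-\beta},
\]
and the right side is analytic at every positive real $w$.
By Landau's theorem \cite[Lem.~15.1]{MV}, the Laplace transform of a nonnegative function is singular at its abscissa of convergence.
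Applying this to $C(1+u)-g(u)$ with $C$ large, we see that the integral converges absolutely for $\Re w>0$.
For $u<0$ we have $g(u)=-\sum_\beta c_\beta e^{(\beta-\theta)u}$, so
\begin{equation}\label{eqnLaplace}
\Phi(w)=\int_{-\infty}^\infty g(u)e^{-wu}\,du
\end{equation}
when $\Re w$ is positive and small.
Since $\abs{g}=2g^+-g$ and $\Phi(\alpha)\ll1/\alpha$, it follows for small $\alpha>0$ that
\begin{equation}\label{eqnL1}
\abs{\Phi(\alpha+it)}\leq\int_{-\infty}^\infty\abs{g(u)}e^{-\alpha u}\,du\ll\frac{\log(1/\alpha)}{\alpha}.
\end{equation}

Let $Y$ be a large integer, and choose $Z\in[Y^3,Y^3+1]$ as in (\ref{hypb}).
Let $i\lambda_1,\ldots,i\lambda_N$ be the poles of $\Phi(w)$ on the imaginary axis with $\abs{\lambda_j}<Z$, listed with multiplicity, so $N\ll Y^3\log Y$.
By Dirichlet's theorem there is a real number $U$ with
\[
e^Y\leq U\leq e^YY^{11N}\quad\textrm{and}\quad\abs{e^{i\lambda_jU}-1}\leq2\pi Y^{-11}\quad(1\leq j\leq N).
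\]
Set $\alpha=Y^{-22}/U$, so that $\log U\leq\log(1/\alpha)\ll Y^3\log^2Y$.

Let $g_Y$ be the convolution of $g$ with the probability density $Ye^{-Y^2v^2/4}/2\sqrt{\pi}$.
From \eqref{eqnLaplace},
\begin{equation}\label{eqnSmooth}
g_Y(u)=\frac{1}{2\pi i}\int_{(\alpha/2)}\Phi(w)e^{w^2/Y^2+wu}\,dw.
\end{equation}
Move the part of this contour with $\abs{\Im w}\leq Z$ to the line $\Re w=\sigma_0-\theta$, and let $P(u)$ be the sum of the residues crossed.
Then $P$ is annihilated by the operator in Lemma~\ref{lemRecur}.
Let $u_0=\log x_0$.
For $u\geq u_0$, the horizontal segments and the parts of both vertical lines with $\abs{\Im w}>Z$ contribute
\[
\ll(\alpha^{-2}+Z^B)e^{-Y^4}e^{\alpha u/2},
\]
by (\ref{hypb}) and \eqref{eqnL1}.
Therefore
\begin{equation}\label{eqnExplicit}
g_Y(u)=P(u)+J(e^u,Y)+O(e^{\alpha u/2})\qquad(u\geq u_0).
\end{equation}

Trivially $J(e^u,Y)\ll Y^{B+1}e^{-(\theta-\sigma_0)u}$.
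Combining this with \eqref{eqnL1} and \eqref{eqnExplicit}, and using $\alpha\leq e^{-Y}$, we find
\[
\alpha\int_0^\infty\abs{P(u_0+v)}e^{-\alpha v}\,dv\ll\log(1/\alpha)\ll Y^4.
\]
Lemma~\ref{lemRecur} now gives $P(u_0+U)-P(u_0)\ll Y^6\cdot Y^{-11}\cdot Y^4\ll1$.
Both $g_Y(u_0)$ and $J(e^{u_0+U},Y)$ are bounded, so two applications of \eqref{eqnExplicit} yield
\[
g_Y(u_0+U)=-J(x_0,Y)+O(1)=(c+o(1))\log Y.
\]
On the other hand, our assumption on $g^+$ implies that $g_Y(u_0+U)\leq o(\log\log U)$, and $\log\log U\leq4\log Y$.
This is a contradiction.
\end{proof}

\section{The $(k,r)$-integers and the proof of Theorem~\ref{thmkr}}\label{seckr}

Fix a resonant pair $(k,r)$, and set
\[
\theta=\frac{1}{2r},\qquad\delta=k-r+1,\qquad\kappa=\frac{k}{\delta}.
\]
Then $\delta\geq2$, the integer $\kappa$ is even, and $r\equiv1\bmod\delta$.
We write $e(y)=e^{2\pi iy}$.

We first reduce to the case where RH holds, adapting an argument of Conrad recorded in \cite{MOT}.
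If either conclusion of the theorem fails, then Landau's theorem, applied as in Section~\ref{secCriterion}, shows that $T_{k,r}(s)$ has no nonreal pole with $\sigma>\theta$.
Suppose $\zeta(s)$ has a zero with real part greater than $1/2$, and let $\rho$ be one with the least positive ordinate $\gamma$.
Let $j\geq0$ be the largest integer for which $\rho'=(k/r)^j\rho$ is a zero, so that $(k/r)^j<2$.
Since $\zeta(k\rho'/r)\neq0$ and $T_{k,r}(s)$ is analytic at $\rho'/r$, we have $\zeta(\rho'/r)=0$.
Then $1-\overline{\rho'}/r$ is a zero with real part greater than $2/3$ and ordinate in $(0,2\gamma/3)$, contrary to the choice of $\rho$.

We may therefore assume RH.
Proposition~\ref{propCriterion} then applies to $D(s)=T_{k,r}(s)$ with $\sigma_0=1/4r$, and it remains to evaluate $J(x,Y)$.
Fix a positive rational number $x$, on which implied constants may depend.
For positive integers $l$, $m$, and $n$, write
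\[
\xi=\frac{\delta^\delta r^r}{k^k}\,x,\qquad\phi=\phi(l,m,n)=(\xi ln^r)^{1/\delta}m^\kappa.
\]

\begin{lem}\label{lemDual}
Uniformly for $Y\geq2$,
\[
x^\theta J(x,Y)=\frac{1}{\pi}\sqrt{\frac{\kappa}{r}}\sum_{l,m,n\geq1}\frac{\mu(n)}{lmn}\,e^{-(2\pi\phi/\delta Y)^2}\sin(2\pi\phi)+O(1).
\]
\end{lem}

\begin{proof}
By \eqref{eqnLeft} we may move the line in \eqref{eqnJ} to $\sigma=-1/4k$.
The only pole crossed is at $s=0$, and it contributes $O(1)$.
On the new line the functional equation $\zeta(s)=\chi(s)\zeta(1-s)$ gives the absolutely convergent expansion
\[
T_{k,r}(s)=\frac{\chi(s)\chi(ks)}{\chi(rs)}\sum_{l,m,n}\frac{\mu(n)}{lmn}(lm^kn^r)^s,
\]
which we integrate term by term.
Let $\tau=2\pi\phi/\delta$ and $\nu=1/4\kappa$.
For $t\geq1$, Stirling's formula gives $\chi(s)=(t/2\pi)^{1/2-s}e^{i(t+\pi/4)}(1+O(1/t))$, so
\[
\frac{\chi(s)\chi(ks)}{\chi(rs)}(xlm^kn^r)^s
=\sqrt{\frac{kt}{2\pi r}}\left(\frac{t}{\tau}\right)^{\nu-i\delta t}e^{i(\delta t+\pi/4)}\bigl(1+O(1/t)\bigr).
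\]
Also, uniformly in $Y$,
\begin{equation}\label{eqnWeight}
\frac{e^{(s-\theta)^2/Y^2}}{s}=\frac{e^{-t^2/Y^2}}{it}+O(t^{-2}).
\end{equation}
These error terms and the range $\abs{t}\leq1$ contribute $O(\tau^{-\nu})$ to the integral.
After combining $t$ with $-t$ and setting $t=\tau v$, we see that the integral multiplying $\mu(n)/lmn$ is
\[
\frac{1}{\pi}\sqrt{\frac{k\tau}{2\pi r}}\;\Im\left(e^{i\pi/4}\int_{1/\tau}^\infty v^{\nu-1/2}e^{-\tau^2v^2/Y^2}e^{i\delta\tau(v-v\log v)}\,dv\right)+O(\tau^{-\nu}).
\]

Suppose $\tau\geq2$.
The amplitude here is decreasing, and the phase has derivative $-\delta\tau\log v$.
By the first derivative test, the ranges $v\leq1/2$ and $v\geq2$ contribute $O(\tau^{-1/2-\nu})$ to the inner integral.
On $[1/2,2]$ the derivatives of the amplitude are bounded independently of $\tau/Y$, so stationary phase at $v=1$ gives
\[
\sqrt{\frac{2\pi}{\delta\tau}}\,e^{-\tau^2/Y^2}e^{i(\delta\tau-\pi/4)}+O(1/\tau).
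\]
The integral multiplying $\mu(n)/lmn$ is therefore
\[
\frac1\pi\sqrt{\frac{\kappa}{r}}\,e^{-\tau^2/Y^2}\sin(\delta\tau)+O(\tau^{-\nu}).
\]
The finitely many terms with $\tau<2$ are bounded, again by the first derivative test.
The lemma follows, since $\sum_{l,m,n}\tau^{-\nu}/lmn$ converges.
\end{proof}

The phase $\phi$ is a polynomial in $m$, while its exponents in $l$ and $n$ are not integers.
For the latter two variables we use the following standard estimate.

\begin{lem}\label{lemExp}
Let $\lambda_0$, $B$, and $\beta$ be fixed positive numbers with $\beta\notin\mathbb{Z}$.
There exists $c>0$ such that
\[
\sum_{n\in I}e(\lambda n^\beta)\ll N^{1-c}\quad\textrm{and}\quad\sum_{n\in I}\mu(n)e(\lambda n^\beta)\ll N^{1-c}
\]
whenever $N\geq1$, $\lambda_0\leq\lambda\leq(2N)^B$, and $I$ is a subinterval of $[N,2N]$.
\end{lem}

\begin{proof}
For any real $\lambda\neq0$ and any fixed integer $j\geq2$, van der Corput's estimate \cite[Thm.~2.9]{GK} states that
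\begin{equation}\label{eqnvdC}
\sum_{n\in I}e(\lambda n^\beta)\ll N(\Lambda/N^j)^{1/(2^j-2)}+N/\Lambda,\qquad\Lambda=\abs{\lambda}N^\beta.
\end{equation}
With $j$ large, this saves a power of $N$ whenever $\Lambda$ lies between two fixed positive powers of $N$.
This proves the first bound.

For the second, apply Vaughan's identity for $\mu(n)$ \cite[Prop.~13.5]{IK} with both parameters equal to $N^{1/3}$.
In the type~I sums the unweighted variable has size at least $N^{1/3}$ and $\Lambda\asymp\lambda N^\beta$, so \eqref{eqnvdC} saves a power of $N$.
The type~II part consists of $O(\log^2 2N)$ bilinear sums over $uv\in I$ with coefficients $N^{o(1)}$, where $u\asymp N_1$, $v\asymp N_2$, $N_1N_2\asymp N$, and $N_1,N_2\geq N^{1/3}$.
By Cauchy's inequality the square of each is at most
\[
N^{o(1)}N_1\sum_{v,v'}\Bigl\lvert\sum_ue\bigl(\lambda(v^\beta-v'^\beta)u^\beta\bigr)\Bigr\rvert,
\]
with $u$ running over an interval.
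Let $\eta=\min(\beta/2,1/3)$.
The pairs with $\abs{v-v'}\leq N_2N^{-\eta}$ contribute at most $N^{2-\eta+o(1)}$.
For the others $\Lambda\gg N^{\beta/2}$, and \eqref{eqnvdC} again saves a power of $N$.
\end{proof}

For rational $\alpha$, let $G(\alpha)$ be the average of $e(\alpha m^\kappa)$ over a period, and set $G(\alpha)=0$ for irrational $\alpha$.
Define
\begin{equation}\label{eqnSing}
\mathfrak{S}(\xi)=\sum_{l,n\geq1}\frac{\mu(n)}{ln}\,G\bigl((\xi ln^r)^{1/\delta}\bigr).
\end{equation}
Because $r\equiv1\bmod\delta$, a term here vanishes unless $\xi ln$ is the $\delta$th power of a rational number.
This means that $ln=w_0w^\delta$ with $w$ an integer, where $w_0$ is a $\delta$-free integer determined by $\xi$.
Since $\delta\geq2$, the divisor bound shows that \eqref{eqnSing} converges absolutely, even with an extra factor $\log(2ln)$, and that $\mathfrak{S}(\xi)$ is bounded independently of $\xi$.

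\begin{lem}\label{lemResonance}
For $Z>0$,
\[
\sum_{\phi(l,m,n)\leq Z}\frac{\mu(n)}{lmn}\,e(\phi)=\frac{\mathfrak{S}(\xi)}{\kappa}\log^+Z+O(1).
\]
\end{lem}

\begin{proof}
Consider first the terms with $m\leq ln^r$.
Among those with $l\geq n$ and $L\leq l<2L$, we have $n<2L$ and $m<(2L)^{r+1}$, and for fixed $m$ and $n$ the variable $l$ runs over an interval.
By Lemma~\ref{lemExp} with $\beta=1/\delta$ and partial summation, these terms contribute $O(L^{-c}\log^22L)$.
The sum of this over $L=1,2,4,\ldots$ converges.
The terms with $n>l$ are treated in the same way, by summing first over $n$ and using the second bound of Lemma~\ref{lemExp} with $\beta=r/\delta$.
Thus the terms with $m\leq ln^r$ contribute $O(1)$.

Now fix $l$ and $n$, and write $h=ln^r$ and $\alpha=(\xi h)^{1/\delta}$.
We claim that
\begin{equation}\label{eqnWeyl}
\sum_{m\leq M}e(\alpha m^\kappa)=G(\alpha)M+O(M^{1-c})\qquad(M\geq h)
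\end{equation}
for some $c>0$, uniformly in $h$.
If $\alpha$ is rational, then its denominator divides that of $\xi$, and \eqref{eqnWeyl} is clear.
Otherwise choose a reduced fraction $a/q$ with $q\leq M^{\kappa-1/2}$ and $\abs{\alpha-a/q}\leq q^{-1}M^{1/2-\kappa}$.
The rational number $\xi h-(a/q)^\delta$ is not zero, so
\[
q^{-\delta}\ll\abs{\alpha^\delta-(a/q)^\delta}\ll h\abs{\alpha-a/q}\leq M^{-1/2}.
\]
Hence $q\gg M^{1/2\delta}$.
Weyl's inequality \cite[Lem.~2.4]{Vaughan} bounds the sum in \eqref{eqnWeyl} by
$M^{1+o(1)}(1/q+1/M+q/M^\kappa)^{2^{1-\kappa}}$,
which proves the claim.

By partial summation,
\[
\sum_{h<m\leq(Z/\alpha)^{1/\kappa}}\frac{e(\alpha m^\kappa)}{m}
=G(\alpha)\left(\frac{\log^+Z}{\kappa}+O\bigl(\log(2ln)\bigr)\right)+O(h^{-c}).
\]
Multiply by $\mu(n)/ln$ and sum over $l$ and $n$.
Both error terms produce convergent series, and the lemma follows.
\end{proof}

We insert the Gaussian weight of Lemma~\ref{lemDual} into Lemma~\ref{lemResonance} by partial summation.
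This shows that for every positive rational $x$,
\begin{equation}\label{eqnR}
x^\theta J(x,Y)=R(x)\log Y+O(1),\qquad R(x)=\frac{\Im\mathfrak{S}(\xi)}{\pi\sqrt{\kappa r}}.
\end{equation}
It remains to find values of $R(x)$ of each sign.
Choose $x$ so that $\xi=(a/3)^\delta$, with $a\in\{1,2\}$.
In a nonzero term of \eqref{eqnSing} the integer $n$ is squarefree and $ln$ is a $\delta$th power, so $l=n^{\delta-1}v^\delta$ for an integer $v$, and $(\xi ln^r)^{1/\delta}=avn^\kappa/3$.
Since $\kappa$ is even, for any integer $j$ we have
\[
\Im G(j/3)=\Im\frac{1+2e(j/3)}{3}=\frac{1}{\sqrt3}\left(\frac{j}{3}\right),
\]
where $(\frac{\cdot}{3})$ is the Legendre symbol.
Therefore
\[
\Im\mathfrak{S}\bigl((a/3)^\delta\bigr)=\frac{1}{\sqrt3}\left(\frac{a}{3}\right)\sum_{v\geq1}\left(\frac{v}{3}\right)\frac{1}{v^\delta}\sum_{3\nmid n}\frac{\mu(n)}{n^\delta}.
\]
Both series have absolutely convergent Euler products with positive factors.
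Thus $R(x)$ is positive when $a=1$ and negative when $a=2$, and Theorem~\ref{thmkr} follows from Proposition~\ref{propCriterion}.\qed

\vskip\baselineskip

For the $(4,3)$-integers, the two points selected here are $x=64/243$ and $x=256/243$.
When $k/(k-r+1)$ is an odd integer the averages $G(\alpha)$ are real, so $R(x)$ vanishes.
This is the reason for the parity condition in the definition of a resonant pair.

\section{Arbitrary values at high powers and the proof of Theorem~\ref{thmTails}}\label{secTails}

We keep the notation of Section~\ref{seckr}.
The hypothesis says that $\fake(n)$ agrees with the indicator function of the $(k,r)$-integers at $p^j$ for all $j\leq2r$.
Hence $T(s)=T_{k,r}(s)V(s)$, where
\[
V(s)=\prod_pv(p^{-s}),\qquad v(z)=\frac{(1-z)(1-z^k)}{1-z^r}\Bigl(1+\sum_{j\geq1}\epsilon_jz^j\Bigr)=1+O(z^{2r+1}).
\]
The function $v(z)$ is analytic in the unit disk, and the Dirichlet series for $V(s)$ converges absolutely for $\sigma>1/(2r+1)$.

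We would like to divide by $V(s)$, but some of its factors may vanish on the line $\sigma=\theta$.
For each prime $p$, let $q_p(z)=\prod(1-z/z_0)$, where $z_0$ runs over the zeros of $v(z)$ on the circle $\abs{z}=p^{-\theta}$, with multiplicity.
Then $q_p=1$ for large $p$, so
\[
Q(s)=\prod_pq_p(p^{-s})=\sum_nb_nn^{-s}
\]
is a Dirichlet polynomial with real coefficients.
For large $p$ we expand $1/v(z)=1+O(z^{2r+1})$ in its Taylor series.
For each of the finitely many other primes we expand $q_p(z)/v(z)$ in its Laurent series on an annulus containing $\abs{z}=p^{-\theta}$.
Multiplying these expansions, we obtain
\[
\frac{Q(s)}{V(s)}=\sum_{y\in\mathbb{Q}_{>0}}\omega_yy^{-s},
\]
with absolute convergence in some strip $\abs{\sigma-\theta}\leq\eta$.
We may suppose that $\theta+\eta<1/k$.

Let $g$ and $g^*$ be the normalized error terms attached as in Section~\ref{secCriterion} to $T(s)$ and to $D^*(s)=Q(s)T_{k,r}(s)$.
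Suppose the theorem is false, so that $g(u)=o(\log\log u)$ as $u\to\infty$.
Since $g$ is bounded for $u\leq0$ and $\sum_y\abs{\omega_y}y^{-\theta}(1+\abs{\log y})$ converges, the function
\[
\tilde g(u)=\sum_y\omega_yy^{-\theta}g(u-\log y)
\]
is also $o(\log\log u)$.
Formula \eqref{eqnLaplace} holds for $g$, so the two-sided Laplace transform of $\tilde g$ is $D^*(\theta+w)/(\theta+w)$ for $0<\Re w\leq\eta$.
Its smoothing $\tilde g_Y$ is therefore given by the integral \eqref{eqnSmooth} for $D^*(s)$, taken on the line $\Re w=\eta/2$.
The same integral gives $g^*_Y$: we begin on $\Re w=2$ and move to the left using RH, and the two residues crossed are the smoothed main terms.
Letting $Y\to\infty$, we find that $g^*=\tilde g$ almost everywhere.
As $g^*$ is continuous on the right, it follows that
\begin{equation}\label{eqnStar}
g^*(u)=o(\log\log u).
\end{equation}

On the other hand, $D^*(s)$ satisfies (\ref{hypa}) and (\ref{hypb}).
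By \eqref{eqnR}, its integral \eqref{eqnJ} at a positive rational $x$ satisfies
\[
x^\theta J^*(x,Y)=R^*(x)\log Y+O(1),\qquad R^*(x)=\sum_nb_nR(x/n).
\]
The function $R$ is bounded on $\mathbb{Q}_{>0}$ and is not identically zero.
We obtain $R^*$ from it by finitely many operations of the form
\[
f(x)\mapsto f(x)-z_0^{-1}f(x/p),\qquad0<\abs{z_0}<1.
\]
Each of these preserves boundedness.
If one of them annihilates a bounded function $f$, then $f(x)=z_0^jf(p^jx)$ for all $j\geq0$, so $f=0$.
Thus $R^*(x_0)\neq0$ for some $x_0$, and Proposition~\ref{propCriterion} contradicts \eqref{eqnStar}.
This proves Theorem~\ref{thmTails}.\qed

\section{Proof of Theorem~\ref{thmPeriodic}}\label{secPeriodic}

Let $c(m)$ have period $q$, and set $C(s)=\sum_{m\geq1}c(m)m^{-s}$.
Since $\epsilon_1=-1$, comparing Euler products gives
\[
H(s):=\zeta(s)T(s)=\sum_{n\geq1}\frac{h(n)}{n^s}=\zeta(2s)^{\epsilon_2}U(s),
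\]
where the series for $U(s)$ converges absolutely for $\sigma>1/3$.
The function $h(n)$ is multiplicative and bounded by the divisor function, and its Dirichlet series converges absolutely for $\sigma>1/2$.
The sum in the theorem has Dirichlet series
\[
D(s)=\frac{(c_0+C(s))H(s)}{\zeta(s)},
\]
which satisfies (\ref{hypa}) and (\ref{hypb}) with $\theta=1/2$ and $\sigma_0=2/5$.
It has no pole to the right of $\sigma=1/2$, so there is no main term to remove.

Define
\[
\hat c(l)=\sum_{a=1}^qc(a)e(-al/q),\qquad
B(w)=\frac{1}{\zeta(w)}\sum_{l\geq1}\frac{\hat c(l)}{l^w}=\sum_{l\geq1}\frac{b(l)}{l^w},
\]
so that $b=\hat c*\mu$.
The functional equation of the Hurwitz zeta function gives
\[
C(s)=\frac{\Gamma(1-s)}{q^s(2\pi)^{1-s}}\sum_\pm e^{\pm i\pi(1-s)/2}\sum_{l\geq1}\frac{\hat c(\pm l)}{l^{1-s}},
\]
where the inner series are understood by analytic continuation.
We divide this by the same formula for $\zeta(s)$.
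The terms with the lower sign are exponentially smaller as $t\to\infty$, and \eqref{eqnLeft} bounds the term containing $c_0$.
Let $x=q\xi$ with $\xi$ a fixed positive rational number.
For $\sigma=2/5$ and $t\geq1$, we obtain
\begin{equation}\label{eqnReflect}
D(s)x^s=\xi^sH(s)B(1-s)+O(t^{-1/20}).
\end{equation}

We next compute the mean value of \eqref{eqnReflect} over a subinterval of $[Z,2Z]$.
Let $X=Z^{1/10}$, and let $H_X$ and $B_X$ be the series for $H$ and $B$ with the weights $e^{-n/X}$ and $e^{-l/X}$ inserted.
Thus
\[
H_X(s)=\frac{1}{2\pi i}\int_{(1)}H(s+z)\Gamma(z)X^z\,dz,
\]
and similarly for $B_X$.
Move both integrals to $\Re z=-1/20$.
On RH we have $H(s)\ll\abs{t}^{o(1)}$ for $\sigma\geq7/20$ and large $\abs{t}$, and a pole at $s+z=1/2$ has an exponentially small residue, so
\[
H_X(s)-H(s)\ll X^{-1/20}Z^{o(1)}.
\]
The Hurwitz zeta function has bounded mean square on each line $\Re w\in(1/2,1)$, so on RH the mean square of $B(w)$ up to height $Z$ on such a line is at most $Z^{o(1)}$.
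It follows that $B_X(1-s)-B(1-s)$ has mean square at most $X^{-1/10}Z^{o(1)}$ on $[Z,2Z]$.
By Cauchy's inequality, replacing $H$ and $B$ by $H_X$ and $B_X$ changes the integral of \eqref{eqnReflect} by $O(Z^{1-1/300})$.

We now integrate
\[
\xi^sH_X(s)B_X(1-s)=\sum_{n,l}\frac{h(n)b(l)}{l}\,e^{-(n+l)/X}\left(\frac{\xi l}{n}\right)^s
\]
term by term.
If $n\neq\xi l$ then $\abs{\log(\xi l/n)}\gg1/n$, so these terms contribute $O(X^4)$.
The terms with $n=\xi l$ form an absolutely convergent series, and removing their exponential weights changes its sum by $O(X^{-1/4})$.
Summing over dyadic intervals, we conclude that
\[
\int_0^ZD(s)x^s\,dt=Z\sum_{n/l=\xi}\frac{h(n)b(l)}{l}+O(Z^{1-1/300})\qquad(Z\geq1).
\]
The weight $e^{(s-\theta)^2/Y^2}/s$ satisfies \eqref{eqnWeight} and has derivative $O(t^{-2})$, so partial summation gives
\[
\sqrt{x}\,J(x,Y)=\frac{W(\xi)}{\pi}\log Y+O(1),\qquad W(\xi)=\sum_{n/l=\xi}\frac{h(n)\beta(l)}{l},
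\]
where $\beta=(\Im\hat c)*\mu$.
By Proposition~\ref{propCriterion}, it suffices to show that $W(\xi)$ takes both signs.

We first show that $W$ is not identically zero.
Let $f(n)$ be the completely multiplicative function whose values $f(p)$ are independent and uniformly distributed on the unit circle.
The series
\[
\mathcal{H}=\sum_n\frac{h(n)f(n)}{n^{2/5}}\quad\textrm{and}\quad\mathcal{B}=\sum_l\frac{\beta(l)\overline{f(l)}}{l^{3/5}}
\]
converge in $L^2$ on the infinite torus, and the Fourier coefficients of their product are the numbers $\xi^{-2/5}W(\xi)$.
As $c$ is not even, $\Im\hat c$ is not identically zero, so $\mathcal{B}\neq0$ with positive probability.
Each partial sum $\mathcal{H}_N$ of $\mathcal{H}$ is a polynomial in the $f(p)$ with constant term $1$, so $\mathbb{E}\log\abs{\mathcal{H}_N}\geq0$ by Jensen's formula.
Passing to the limit gives $\mathbb{E}\log(\abs{\mathcal{H}}+\eta)\geq0$ for every $\eta>0$, and hence $\mathcal{H}\neq0$ almost surely.
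Thus $\mathcal{H}\mathcal{B}$ is not the zero function, and $W(\xi)\neq0$ for some $\xi$.

Fix such a $\xi$, and let $p\equiv-1\bmod q$ be a large prime.
The function $\Im\hat c$ is odd and has period $q$, so $\beta(p^jl)=2(-1)^j\beta(l)$ when $j\geq1$ and $p\nmid l$.
Let $W_p$ be the part of the series for $W(\xi)$ with $p\nmid nl$.
Separating the powers of $p$, we find
\begin{align*}
W(\xi)&=W_p\biggl(1+2\sum_{j\geq1}\frac{(-1)^jh(p^j)}{p^j}\biggr)=W_p\bigl(1+O(1/p)\bigr),\\
W(\xi/p)&=2W_p\sum_{j\geq0}\frac{(-1)^{j+1}h(p^j)}{p^{j+1}}=-\frac{2W_p}{p}\bigl(1+O(1/p)\bigr).
\end{align*}
These two values have opposite signs, and the main statement of the theorem follows.

For part~(\ref{itemFloor}), the sum in question is
\[
\sum_{\substack{m\geq1\\ m\equiv a\bmod q}}\bigl(F(x/m)-F(x/(m+1))\bigr).
\]
We take $c(m)=1$ for $m\equiv a$, $c(m)=-1$ for $m\equiv a+1$, and $c(m)=0$ otherwise, with $c_0=1$ if $q\mid a$ and $c_0=0$ if not.
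If this $c$ were even, then $q$ would divide both $2a$ and $2a+2$, which is impossible for $q\geq3$.

For part~(\ref{itemFarey}), M\"obius inversion gives $N(\alpha,x)=\sum_m\floor{m\alpha}M(x/m)$.
We take $\fake=\mu$, $c_0=0$, and $c(m)=\floor{m\alpha}-m\alpha$.
Then $c(1)=-\alpha$ and $c(-1)=\alpha-1$ are distinct.
This proves Theorem~\ref{thmPeriodic}.\qed

\vskip\baselineskip

Finally, we note where the method stops.
For the unweighted sum $F(x)$ with $\epsilon_1=-1$, the estimate \eqref{eqnLeft} gives $T(s)\ll\abs{t}^{-1/20}$ on $\sigma=2/5$.
Then $J(x,Y)$ is bounded for each fixed $x$, and there is no divergence for Dirichlet's theorem to reproduce.
The problems for $M(x)$, $L(x)$, and $F_{\min}(x)$ therefore require a different idea.
Two nearer questions remain.
Does Theorem~\ref{thmTails} hold with oscillations of both signs?
Does it remain true when the $\epsilon_j$ are prescribed only for $j\leq k$?
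That larger class contains functions with an apparent bias at the scale $x^{1/2r}$.

\end{document}
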